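\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Cubulated Groups That Embed into No Brin-Thompson Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belk, Bleak and Matucci proved that every virtually special group embeds into some Brin-Thompson group~$nV$. We show that this fails for cubulated groups: there is a compact nonpositively curved square complex whose fundamental group is infinite and has no nontrivial homomorphism to any~$nV$. This follows from a rigidity theorem, which says that lattices of Burger-Mozes type in a product of two trees have only finite images in~$nV$.
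\end{abstract}

\maketitle

\section{Introduction}

For $n\geq 1$, the \newword{Brin-Thompson group} $nV$ consists of the homeomorphisms of an $n$-fold product of Cantor sets that act locally by replacing a prefix in each coordinate~\cite{Brin}. These groups have many subgroups. Belk, Bleak and Matucci embedded each right-angled Artin group into some~$nV$, and deduced the same for all virtually special groups~\cite{BBM}. Kato lowered the required value of~$n$~\cite{Kato}, and Salo showed that $n=2$ is always enough~\cite{Salo}. The group $2V$ also contains distorted cyclic subgroups~\cite{CaSa} and copies of~$\mathbb{Q}$~\cite{KoSh}.

Recall that a group is \newword{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. In view of~\cite{BBM}, one would like to know whether every cubulated group embeds into some~$nV$, or whether specialness is really being used. There are several obstructions to embedding into $V=1V$ \cite{BlSa,BDPR,HSZ}, and Matte Bon has found obstructions to embedding into $nV$ for a fixed~$n$~\cite{MB}, but these do not decide the question. Birget's theorem that the word problem of $nV$ lies in coNP~\cite{Birget} applies to all~$n$. However, cubulated groups are biautomatic~\cite{NiRe}, so their word problems are solvable in quadratic time.

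We answer the question as follows.

\begin{theorem}\label{thm:Simple}
There is an infinite simple group\/ $\Gamma_0$, which is the fundamental group of a compact nonpositively curved square complex, such that every homomorphism $\Gamma_0\to nV$ is trivial for every $n\geq 1$.
\end{theorem}

The group $\Gamma_0$ is one of the simple groups of Burger and Mozes~\cite{BM2}, and the theorem comes from a rigidity property of the lattices that they study. Let $T_1$ and $T_2$ be regular trees of finite degrees at least three. Following~\cite{Cap}, a \newword{BMW group} is a subgroup $\Gamma\leq\Aut(T_1)\times\Aut(T_2)$ that acts freely and transitively on the vertices of $T_1\times T_2$. We write $G_i$ for the closure of the projection of $\Gamma$ to $\Aut(T_i)$.

We call a closed group of automorphisms of a tree \newword{branching} if the pointwise stabilizer of each half-tree acts transitively on the ends of the opposite half-tree. The main examples are the universal groups $U(F)$ of~\cite{BM1}, where $F$ is any $2$-transitive permutation group.

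\begin{theorem}\label{thm:Main}
Let\/ $\Gamma$ be a BMW group for which $G_1$ and $G_2$ are branching. Then every homomorphism $\Gamma\to nV$ has finite image, for every $n\geq 1$.
\end{theorem}

The conclusion passes to subgroups of finite index, in the same way that virtual embeddings are promoted to embeddings in~\cite{BBM}. Indeed, suppose that $\Gamma_0\leq\Gamma$ has index $k$ and acts on the Cantor cube $X$ through~$nV$. Then $\Gamma$ has an induced action on $k$ disjoint copies of~$X$. Identifying these copies with $k$ subcubes that partition $X$, we get a homomorphism $\Gamma\to nV$ whose kernel lies in the kernel of the action of~$\Gamma_0$.

\begin{proof}[Proof of Theorem~\ref{thm:Simple}]
Burger and Mozes construct torsion-free BMW groups with $G_i=U(\Alt(d_i))$ and $d_i\geq 6$ that have a simple subgroup $\Gamma_0$ of finite index \cite[Chapter~6]{BM2}. This subgroup acts freely and cocompactly on the square complex $T_1\times T_2$. Its images in $nV$ are finite, and hence trivial.
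\end{proof}

The \newword{local actions} of a BMW group are the permutation groups that the vertex stabilizers of $G_1$ and $G_2$ induce on the incident edges. When these are alternating groups, we obtain a complete classification.

\begin{corollary}
Let\/ $\Gamma$ be a BMW group whose local actions are $\Alt(d_1)$ and $\Alt(d_2)$, where $d_i\geq 6$ is the degree of\/~$T_i$. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is virtually a direct product of two free groups.
\item $\Gamma$ embeds into $V$.
\item $\Gamma$ embeds into some $nV$.
\item Some homomorphism from $\Gamma$ to some $nV$ has infinite image.
\end{enumerate}
\end{corollary}

\begin{proof}
A product of two finitely generated free groups embeds into~$V$, so (1) implies (2) by induction of actions as above. Clearly (2) implies (3) and (3) implies~(4). Each $G_i$ is either discrete or equal to $U(\Alt(d_i))$ \cite[Proposition~3.3.1]{BM1}. If (4) holds, then one of them is discrete by Theorem~\ref{thm:Main}, and this implies~(1) \cite[Proposition~1.2]{BM2}.
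\end{proof}

The group $\Gamma_0$ is quasi-isometric to $F_2\times F_2$, which embeds into~$V$. It is also an amalgam of two finitely generated free groups along subgroups of finite index~\cite{BM2}. This gives the following.

\begin{corollary}
The class of finitely generated groups that embed into some $nV$
\begin{enumerate}
\item does not contain all cubulated groups, all CAT(0) groups, or all biautomatic groups;
\item is not closed under quasi-isometry; and
\item is not closed under amalgamation along subgroups of finite index.
\end{enumerate}
\end{corollary}

Our proof uses the branching hypothesis in an essential way, and we have not been able to remove it. We expect the following.

\begin{conjecture}
A cocompact lattice in a product of two locally finite trees embeds into some $nV$ if and only if it is virtually a direct product of free groups.
\end{conjecture}

\begin{remark}
We comment on the proof and its sources.
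\begin{enumerate}
\item Regard a point of the Cantor cube as $n$ stacks of symbols. If a random walk along $T_1$ leaves a lasting record on one of the stacks, then moving along $T_2$ cannot change that record. The way in which paths are recorded can therefore be twisted by a vertex stabilizer of~$G_1$. Specifying such a twist to depth $\ell$ takes exponentially many bits, while a word of length $m$ reads only $O(m)$ symbols. We conclude in Section~\ref{sec:Entropy} that the walk has zero entropy. In Section~\ref{sec:Proof} we show that infinite orbits would have a spectral gap, and hence positive entropy.

\item Playing amenability against a spectral gap is the strategy of the normal subgroup theorems of Margulis, Burger--Mozes~\cite{BM2} and Bader--Shalom~\cite{BaSh}. The idea that one factor preserves the boundary maps of the other is familiar from superrigidity for products~\cite{MoSh}. Matte Bon uses counts of local patterns to obstruct embeddings between full groups~\cite{MB}.

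\item Corollary~\ref{cor:Invariant} is a standard entropy argument \cite{Fur,KaVe}. Lemma~\ref{lem:Mautner} is an instance of the Mautner phenomenon, applied to stabilizers in the spirit of Creutz and Peterson~\cite{CrPe}. Proposition~\ref{prop:Gap} is an elementary relative of a spectral gap theorem of Bader, Gelander and Levit~\cite{BGL}. We prove all three directly.
\end{enumerate}
\end{remark}

\section{Lattices in Products of Trees}

Let $T$ be a regular tree of degree $d\geq 3$, and let $G\leq\Aut(T)$ be closed. Given an edge $e$ directed from $p$ to~$q$, let $T_e$ be the component of $T-e$ that contains~$q$. Let $R_e$ be the compact group of all elements of $G$ that fix every vertex outside~$T_e$; such elements also fix~$q$. Thus $G$ is branching if and only if $R_e$ is transitive on $\partial T_e$ for every~$e$.

For example, color the edges of $T$ so that each of $d$ colors appears once at each vertex. The group $U(F)$ consists of the automorphisms that induce a permutation of colors lying in $F$ at every vertex. If $F$ is $2$-transitive, then an element of $R_e$ taking one given ray of $T_e$ to another can be built one vertex at a time, so $U(F)$ is branching.

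Fix a vertex $o$, let $K$ be its stabilizer in~$G$, and let $\lambda$ be the uniform probability measure on~$\partial T$. For $\eta\in\partial T$, we write $\eta_m$ for the vertex at distance $m$ from $o$ on the ray to~$\eta$. The value of $\eta_\ell$ divides $\partial T$ into $N_\ell=d(d-1)^{\ell-1}$ \newword{cones of level~$\ell$}. Let $\mathcal{S}$ be the space of measurable subsets of $\partial T$ modulo null sets, with the metric $\dist(S,E)=\lambda(S\triangle E)$. The group $K$ acts continuously on~$\mathcal{S}$. For $S\in\mathcal{S}$, put
\[
\err_\ell(S)\;=\;\sum_{C}\min\bigl(\lambda(C\cap S),\,\lambda(C-S)\bigr),
\]
where $C$ ranges over the cones of level~$\ell$. This is the probability of error in the best guess, given~$\eta_\ell$, of whether $\eta\in S$. It is nonincreasing in~$\ell$.

We need two lemmas about branching groups. The first says that a $K$-invariant random set that is close to a short list of sets must be close to a union of cones.

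\begin{lemma}\label{lem:Counting}
Suppose that $G$ is branching. Let $\theta$ be a $K$-invariant Borel measure on $\mathcal{S}$ of mass at most one, let $\mathcal{E}\subseteq\mathcal{S}$ be finite and nonempty, and let $\varepsilon>0$. Then for all $\ell\geq1$,
\[
\theta\bigl\{S : \err_\ell(S)\geq\dist(S,\mathcal{E})+\varepsilon\bigr\}\;\leq\;|\mathcal{E}|\exp(-2\varepsilon^2N_\ell).
\]
\end{lemma}

\begin{proof}
Each cone $C$ of level $\ell$ has the form $\partial T_e$, where $R_e\leq K$. Choose a Haar-random element of each of these groups $R_e$ independently, and let $k$ be their product. Fix $S\in\mathcal{S}$ and $E\in\mathcal{E}$. Then $\dist(kS,E)$ is the sum of the $N_\ell$ independent random variables $\lambda\bigl((kS\triangle E)\cap C\bigr)$, each with values in $[0,1/N_\ell]$.

Let $s$ and $t$ be the densities of $S$ and $E$ in~$C$. Since $R_e$ is transitive on~$C$, the variable indexed by $C$ has mean
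\[
\frac{s(1-t)+(1-s)t}{N_\ell}\;\geq\;\frac{\min(s,1-s)}{N_\ell}.
\]
So $\dist(kS,E)$ has mean at least $\err_\ell(S)$, which equals $\err_\ell(kS)$. By Hoeffding's inequality~\cite{Hoe}, the probability that $\dist(kS,E)\leq\err_\ell(kS)-\varepsilon$ is at most $\exp(-2\varepsilon^2N_\ell)$. Now sum over $E$, integrate over~$S$, and use the invariance of~$\theta$.
\end{proof}

A group acting on $T$ is \newword{locally transitive} if the stabilizer of every vertex is transitive on the neighbors of that vertex. It is enough to check this at two adjacent vertices, since the group is then transitive on edges. Let $\Sub(G)$ be the compact space of closed subgroups of $G$ with the Chabauty topology, on which $G$ acts continuously by conjugation.

\begin{lemma}\label{lem:Mautner}
Suppose that $G$ is branching. Let $\mu$ be a $G$-invariant Borel probability measure on $\Sub(G)$, and let $\gamma\in G$ be hyperbolic. Then $\mu$-almost every subgroup that contains $\gamma$ is locally transitive.
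\end{lemma}

\begin{proof}
Let $f\in L^2(\mu)$ be the indicator function of $\{\Lambda:\gamma\in\Lambda\}$. It is fixed by~$\gamma$. Let $p,q,r$ be consecutive vertices on the axis of~$\gamma$, in the direction of translation, and let $e$ be the edge from $p$ to~$q$. If $u\in R_e$, then $\gamma^ju\gamma^{-j}\in R_{\gamma^je}$ tends to $1$ as $j\to\infty$. The representation of $G$ on $L^2(\mu)$ is continuous, so
\[
\|uf-f\|\;=\;\|\gamma^ju\gamma^{-j}f-f\|\;\longrightarrow\;0.
\]
Thus $uf=f$, and almost every $\Lambda$ that contains $\gamma$ also contains $u\gamma u^{-1}$. It then contains $u\cdot\gamma u^{-1}\gamma^{-1}$. The second factor lies in~$R_{\gamma e}$, so it fixes $q$ and all neighbors of~$q$. Hence $\Lambda$ has an element that fixes $q$ and permutes its neighbors as $u$ does.

Taking finitely many~$u$, we see that the stabilizer of $q$ in almost every such $\Lambda$ has an orbit containing all neighbors other than~$p$. The same argument for $\gamma^{-1}$ gives an orbit containing all neighbors other than~$r$. Since $d\geq 3$, these orbits coincide. The same holds at the next vertex of the axis, so $\Lambda$ is locally transitive.
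\end{proof}

Now let $\Gamma$ be a BMW group, and fix a vertex $(o_1,o_2)$ of $T_1\times T_2$. Let $\Gamma_A$ be the stabilizer of~$o_2$ and let $\Gamma_B$ be the stabilizer of~$o_1$. Then $\Gamma_A$ acts freely and transitively on the vertices of~$T_1$, which we identify with the elements of~$\Gamma_A$. The neighbors of $o_1$ form a symmetric generating set $A$ of~$\Gamma_A$. We define $B\subseteq\Gamma_B$ in the same way using~$T_2$. Note that the image of $\Gamma_B$ is dense in the stabilizer of $o_1$ in~$G_1$, since that stabilizer is open.

We write $v(u)\in\Gamma_A$ for the image of a vertex $u$ of $T_1$ under $v\in\Gamma_B$. Comparing the images of $(o_1,o_2)$ shows that
\begin{equation}\label{eq:Parallel}
b\,u\;\in\;b(u)\,B\qquad\text{for all $b\in B$ and $u\in\Gamma_A$.}
\end{equation}
The elements that take $(o_1,o_2)$ to the opposite corner of a square can be written uniquely as $ab$, and also uniquely as~$ba$, with $a\in A$ and $b\in B$. Therefore the averages
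\[
P_A=\frac{1}{|A|}\sum_{a\in A}a\qquad\text{and}\qquad P_B=\frac{1}{|B|}\sum_{b\in B}b
\]
commute in the group algebra of~$\Gamma$.

\section{Germs in $nV$}

Let $X=(\{0,1\}^\omega)^n$. The points of $X$ whose coordinates begin with given words $\alpha_1,\ldots,\alpha_n$ form a \newword{subcube}. A \newword{prefix replacement} is a map from one subcube to another of the form
\[
(\alpha_1y_1,\ldots,\alpha_ny_n)\;\mapsto\;(\beta_1y_1,\ldots,\beta_ny_n).
\]
A homeomorphism of $X$ belongs to $nV$ if it agrees with a prefix replacement near each point. We let $nV$ act on the right.

For the rest of the paper, fix a BMW group $\Gamma$ with $G_1$ and $G_2$ branching, and a homomorphism $\Gamma\to nV$. The \newword{germ stabilizer} $\Gamma_x$ of $x\in X$ is the group of elements of $\Gamma$ that act as the identity on a neighborhood of~$x$. Note that $\Gamma_{xg}=g^{-1}\Gamma_xg$, and that $\{x:g\in\Gamma_x\}$ is open for each~$g$.

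Fix a coordinate~$i$. If $g\in\Gamma$ acts near $x$ by the prefix replacement above, we define the \newword{height} $h(x,g)=|\beta_i|-|\alpha_i|$. We define the \newword{stack}
\[
w(x,g)\colon\{p\in\Z:p\leq h(x,g)\}\to\{0,1\}
\]
by writing the $i$th coordinate of $xg$ downward from position $h(x,g)$. That is, its first symbol goes in position $h(x,g)$, its second in position $h(x,g)-1$, and so on.

Choose $L$ so large that each element of $A\cup B$ acts by a prefix replacement on every subcube whose $n$ prefixes have length~$L$, and so that the new prefixes have length at most~$2L$. The following facts are immediate, with (3) following by induction on~$m$.
\begin{enumerate}
\item We have $h(x,gg')=h(x,g)+h(xg,g')$, and $w(x,gg')(p)=w(xg,g')\bigl(p-h(x,g)\bigr)$.\smallskip
\item If $s\in A\cup B$, then $|h(x,gs)-h(x,g)|\leq L$, and the stacks $w(x,gs)$ and $w(x,g)$ agree at all positions $p\leq h(x,g)-L$.\smallskip
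\item If $g$ is a product of at most $m$ generators, then $w(x,g)$ agrees with $w(x,1)$ at all positions $p\leq-Lm$. The height and the rest of $w(x,g)$ depend only on $g$ and the first $Lm$ symbols of each coordinate of~$x$.\smallskip
\item The stacks $w(x,g)$ for all $n$ coordinates, together with~$x$, determine the coset $\Gamma_xg$.
\end{enumerate}
For (4), note that if $g$ and $g'$ have the same stacks, then $g'g^{-1}$ fixes $x$ with all heights zero, so it is the identity near~$x$.

We call a Borel probability measure $\nu$ on $X$ \newword{stationary} if $\nu P_A=\nu=\nu P_B$. Since $P_A$ and $P_B$ commute, the Markov--Kakutani fixed point theorem gives the following.

\begin{lemma}\label{lem:Stationary}
Every nonempty closed\/ $\Gamma$-invariant subset of $X$ supports a stationary measure.\hfill\qedsymbol
\end{lemma}

\section{Random Walks Have Zero Entropy}\label{sec:Entropy}

Fix a stationary measure~$\nu$. Let $x$ be a random point with law~$\nu$, let $a_1,a_2,\ldots$ be uniform random elements of $A$, all chosen independently, and put $u_m=a_1\cdots a_m$. Thus $u_m$ is the simple random walk on~$T_1$. It converges almost surely to an end $\eta$ with law~$\lambda$, and it visits each vertex $\eta_m$ at some time $t\geq m$. Writing $H$ for Shannon entropy, let
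\[
H_A(m)\;=\;H(\Gamma_xu_m\mid x),
\]
and define $H_B(m)$ in the same way using~$B$. This section proves the following.

\begin{proposition}\label{prop:Entropy}
We have $H_A(m)=o(m)$ and $H_B(m)=o(m)$.
\end{proposition}

By symmetry it is enough to treat~$A$. By fact~(4), it is enough to fix one coordinate and show that $H(w(x,u_m)\mid x)=o(m)$. We apply the notation of Section~2 to $T=T_1$, $G=G_1$ and $o=o_1$.

We first study stacks that grow. Let $X_+$ be the set of $x\in X$ such that
\[
\liminf_{m\to\infty}\,h(x,\eta_m)/m>0\qquad\text{for $\lambda$-almost every $\eta$.}
\]
For such $x$ and~$\eta$, fact~(2) shows that the stacks $w(x,\eta_m)$ converge pointwise to a \newword{limit word} $\psi_x(\eta)\in\{0,1\}^\Z$. This word agrees with $w(x,1)$ at all sufficiently negative positions.

If $b\in B$, then $b\eta_m\in(b\eta)_mB$ by~\eqref{eq:Parallel}. It follows from facts (1) and (2) that $X_+$ is $\Gamma_B$-invariant, and that
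\begin{equation}\label{eq:Equivariance}
\psi_{xb}(\eta)\bigl(p-h(x,b)\bigr)\;=\;\psi_x(b\eta)(p)
\end{equation}
for all $x\in X_+$, almost all $\eta$, and all $p\in\Z$. So a step in the $B$ direction leaves the limit words unchanged, apart from a shift.

We can normalize this shift away unless the limit word is independent of~$\eta$. Let $X_*$ be the set of $x\in X_+$ for which $\psi_x$ is not almost everywhere constant. This is a $\Gamma_B$-invariant Borel set. For $x\in X_*$, let $q_x(p)$ be the probability that the limit words of two independent random ends agree at all positions up to~$p$. The function $q_x$ is nonincreasing, tends to $1$ as $p\to-\infty$, and has a limit $q_x(\infty)<1$ as $p\to\infty$. We may therefore define
\[
c(x)\;=\;\max\Bigl\{p:q_x(p)>\tfrac12\bigl(1+q_x(\infty)\bigr)\Bigr\}.
\]
Since $b$ preserves~$\lambda$, equation~\eqref{eq:Equivariance} gives $c(xb)=c(x)-h(x,b)$. Hence the sets
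\[
S_j(x)\;=\;\bigl\{\eta:\psi_x(\eta)\bigl(c(x)+j\bigr)=1\bigr\}
\]
satisfy $S_j(xb)=b^{-1}S_j(x)$ in~$\mathcal{S}$.

\begin{lemma}\label{lem:Predict}
Let $\ell_j=\lceil\sqrt{j}\,\rceil$. Then $\int_{X_*}\err_{\ell_j}\bigl(S_j(x)\bigr)\,d\nu(x)\to0$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Let $\theta_j$ be the image of $\nu|_{X_*}$ under~$S_j$. We claim that $\theta_j$ is $K$-invariant. The restriction $\nu|_{X_*}$ is fixed by~$P_B$, so $\theta_j$ is the average of the measures $b^{-1}\theta_j$ for $b\in B$. If $\varphi$ is a bounded continuous function on~$\mathcal{S}$, then $f(k)=\int\varphi(kS)\,d\theta_j(S)$ is continuous on~$K$, and $f(k)$ is the average of the values $f(kb^{-1})$. The closed set on which $f$ attains its maximum is therefore invariant under right multiplication by~$\Gamma_B$. Since $\Gamma_B$ is dense in~$K$, the function $f$ is constant, which proves the claim.

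Next, let $\mathcal{E}_j$ be the family of all sets
\[
E(y,p)\;=\;\bigl\{\eta:\text{$w(y,\eta_{j^2})(p)$ is defined and equal to $1$}\bigr\},
\]
where $y\in X$ and $0\leq p\leq 2j$. By fact~(3),
\[
|\mathcal{E}_j|\;\leq\;(2j+1)\,2^{nLj^2}.
\]
Fix $x\in X_*$. For almost every~$\eta$, once $j$ is large enough we have $h(x,\eta_t)\geq c(x)+j+L$ for all $t\geq j^2$. Then $w(x,\eta_{j^2})$ and $\psi_x(\eta)$ agree at position $c(x)+j$. Hence the distance from $S_j(x)$ to $E(x,c(x)+j)$ tends to zero. The latter set belongs to $\mathcal{E}_j$ when $j\geq|c(x)|$, so $\dist(S_j(x),\mathcal{E}_j)\to0$.

Finally, $N_{\ell_j}\geq2^{\sqrt{j}}$, so $|\mathcal{E}_j|\exp(-2\varepsilon^2N_{\ell_j})\to0$ for each $\varepsilon>0$. By Lemma~\ref{lem:Counting}, the functions $\err_{\ell_j}(S_j(x))$ tend to zero in measure on~$X_*$. They are bounded by one, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Entropy}]
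The map $(x,a_1,a_2,\ldots)\mapsto(xa_1,a_2,a_3,\ldots)$ preserves the measure, so $h(x,u_m)/m$ converges almost surely by the ergodic theorem. The limit is almost surely a function $r(x)$ of $x$ alone. Indeed, if $r(x)$ denotes its conditional expectation given~$x$, then $r(xu_m)$ is a bounded martingale that converges to the limit. This martingale is a stationary process, so it is constant in~$m$.

Put $\ell=\lceil\sqrt{2Lm}\,\rceil$. For each position $p$ with $-Lm<p\leq Lm$, we will make a guess for $w(x,u_m)(p)$ that depends only on $x$ and~$\eta_\ell$. Let $D_m$ be the set of these positions at which $w(x,u_m)$ is defined and the guess is wrong. We will show that $\mathbb{E}|D_m|=o(m)$.

This is enough. By fact~(3), the stack $w(x,u_m)$ is determined by $x$, the height $h(x,u_m)$, the vertex~$\eta_\ell$, and the set~$D_m$. The height has entropy $O(\log m)$ and $\eta_\ell$ has entropy $O(\sqrt{m})$. The set $D_m$ has entropy at most $2Lm\,\phi\bigl(\mathbb{E}|D_m|/2Lm\bigr)=o(m)$, where $\phi$ is the binary entropy function.

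Since $|D_m|\leq2Lm$, any contribution to $|D_m|$ that is almost surely $o(m)$ also has expectation~$o(m)$. There are two cases.

Suppose that $r(x)\leq0$. We guess $w(x,1)(p)$ for $p\leq0$, and $0$ for $p>0$. By fact~(2),
\[
|D_m|\;\leq\;h(x,u_m)-\min_{0\leq t\leq m}h(x,u_t)+L,
\]
which is almost surely~$o(m)$.

Suppose that $r(x)>0$. Since the walk visits $\eta_m$ at a time $t\geq m$, we almost surely have $x\in X_+$, and the stacks $w(x,u_t)$ converge to $\psi_x(\eta)$. By fact~(2), the number of positions at which $w(x,u_m)$ is defined and differs from $\psi_x(\eta)$ is at most
\[
h(x,u_m)-\inf_{t\geq m}h(x,u_t)+L,
\]
which is almost surely~$o(m)$. So it suffices to guess $\psi_x(\eta)(p)$, and we choose its more likely value given $x$ and~$\eta_\ell$. Given~$x$, this guess is wrong with probability
\[
e_\ell(x,p)\;=\;\err_\ell\bigl\{\eta:\psi_x(\eta)(p)=1\bigr\}.
\]
If $x\notin X_*$, this is zero. If $x\in X_*$, then $e_\ell(x,p)\to0$ as $p\to-\infty$, uniformly in~$\ell$, because $\psi_x(\eta)$ agrees with $w(x,1)$ at very negative positions. Hence the positions $p\leq c(x)$ contribute $o(m)$ for each such~$x$. Once $Lm\geq|c(x)|$, the remaining positions contribute at most
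\[
\sum_{j=1}^{2Lm}\err_\ell\bigl(S_j(x)\bigr)\;\leq\;\sum_{j=1}^{2Lm}\err_{\ell_j}\bigl(S_j(x)\bigr).
\]
The integral of the right side over $X_*$ is $o(m)$ by Lemma~\ref{lem:Predict}, and the measure of $\{x\in X_*:|c(x)|>Lm\}$ tends to zero. Thus $\mathbb{E}|D_m|=o(m)$.
\end{proof}

\begin{corollary}\label{cor:Invariant}
Every stationary measure on $X$ is\/ $\Gamma$-invariant.
\end{corollary}

\begin{proof}
Put $x_j=xu_j$. The pair $(a_j,x_j)$ has the same law as $(a_1,x_1)$, and is independent of $a_{j+1},\ldots,a_m$. Given these later letters, $x_j$ and $x_m$ determine each other. So the chain rule gives
\[
H(a_1,\ldots,a_m\mid x_m)\;=\;\sum_{j=1}^mH(a_j\mid x_m,a_{j+1},\ldots,a_m)\;=\;m\,H(a_1\mid x_1).
\]
On the other hand, $x$ and $\Gamma_xu_m$ determine~$x_m$, so
\[
H(a_1,\ldots,a_m\mid x_m)\;\geq\;H(a_1,\ldots,a_m\mid x,\Gamma_xu_m)\;=\;m\log|A|-H_A(m).
\]
By Proposition~\ref{prop:Entropy}, we get $H(a_1\mid x_1)=\log|A|$. Thus $a_1$ and $x_1$ are independent, which means that $\nu a=\nu$ for all $a\in A$. The same argument applies to~$B$.
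\end{proof}

\section{Mapping Lattices into $nV$}\label{sec:Proof}

We now complete the proof of Theorem~\ref{thm:Main}. The first step is to show that all germ stabilizers are large.

\begin{proposition}\label{prop:Transitive}
For every $x\in X$, the group\/ $\Gamma_x$ is locally transitive on both $T_1$ and~$T_2$.
\end{proposition}

\begin{proof}
By symmetry we need only consider~$T_1$. Let $U$ be the set of $x$ for which $\Gamma_x$ is locally transitive on~$T_1$. This set is $\Gamma$-invariant. It is also open, since local transitivity is witnessed by finitely many elements. By Lemma~\ref{lem:Stationary}, it suffices to show that $\nu(U)=1$ for every stationary measure~$\nu$.

Simple random walk on $T_1$ has spectral radius $\rho<1$. If $|\Gamma_x\cap\Gamma_A|\leq2$, then each value of $\Gamma_xu_m$ has probability at most~$2\rho^m$, so the entropy of this coset grows linearly in~$m$. By Proposition~\ref{prop:Entropy}, we must have $|\Gamma_x\cap\Gamma_A|>2$ for $\nu$-almost every~$x$. Now $\Gamma_A$ acts freely on the vertices of~$T_1$. So each of its nontrivial elements is hyperbolic or inverts an edge, and the product of two distinct inversions is hyperbolic. Hence almost every $\Gamma_x$ contains an element that is hyperbolic on~$T_1$.

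Let $\Lambda_x$ be the closure of the image of $\Gamma_x$ in~$G_1$. The map $x\mapsto\Lambda_x$ is Borel, since $\{x:\Lambda_x\cap O\neq\emptyset\}$ is open for each open $O\subseteq G_1$. Let $\mu$ be the image of $\nu$ in $\Sub(G_1)$. By Corollary~\ref{cor:Invariant}, it is invariant under the dense image of~$\Gamma$, and hence under~$G_1$. Applying Lemma~\ref{lem:Mautner} to the countably many hyperbolic elements in the image of~$\Gamma$, we find that almost every $\Lambda_x$ is locally transitive. Vertex stabilizers in $G_1$ are open, so $\Gamma_x$ is locally transitive whenever $\Lambda_x$ is.
\end{proof}

In particular, $\Gamma_x\cap\Gamma_B$ is transitive on~$A$. Finitely many elements witness this, and they also serve for all points near~$x$. By compactness, there is a constant $M$ with the following property:
\begin{equation}\label{eq:Uniform}
\parbox{0.82\textwidth}{for all $x\in X$ and $a,a'\in A$, some $v\in\Gamma_x$ is a product of at most $M$ elements of $B$ and satisfies $v(a')=a$.}
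\end{equation}
We may assume that the same holds with $A$ and $B$ exchanged.

Let $\Sigma_x=\Gamma_x\backslash\Gamma$, with $\Gamma$ acting by right multiplication. We view $P_A$ and $P_B$ as commuting self-adjoint operators on $\ell^2(\Sigma_x)$, and put $P=(P_A+P_B)/2$.

\begin{proposition}\label{prop:Gap}
There is a $\delta>0$ such that $\|P\|\leq1-\delta$ whenever $\Sigma_x$ is infinite.
\end{proposition}

\begin{proof}
Let $\Gamma_B$ act on the right of $\Sigma_x\times A$ by $(\sigma,a)v=(\sigma v,v^{-1}(a))$. Given a real function $f\in\ell^2(\Sigma_x)$, put $D(\sigma,a)=f(\sigma a)-f(\sigma)$.

For $a\in A$ and $b\in B$, write $b\tilde a=a\tilde b$, where $\tilde a=b^{-1}(a)\in A$ and $\tilde b\in B$. Then
\[
D\bigl((\sigma,a)b\bigr)-D(\sigma,a)\;=\;f(\sigma)-f(\sigma a)-f(\sigma b)+f(\sigma b\tilde a).
\]
For fixed $b$ the map $a\mapsto\tilde a$ is a bijection, and for fixed $a$ the map $b\mapsto\tilde b$ is a bijection. Squaring and summing therefore gives
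\begin{equation}\label{eq:Squares}
\sum_{\sigma,a,b}\bigl|D\bigl((\sigma,a)b\bigr)-D(\sigma,a)\bigr|^2\;=\;4|A||B|\,\bigl\langle(1-P_A)(1-P_B)f,\,f\bigr\rangle.
\end{equation}
We also have
\begin{equation}\label{eq:Pairs}
\sum_{\sigma,a,a'}\bigl|D(\sigma,a')-D(\sigma,a)\bigr|^2\;=\;2|A|^2\,\bigl\langle(1-P_A^2)f,\,f\bigr\rangle.
\end{equation}

The stabilizer of $\sigma=\Gamma_xg$ is $\Gamma_{xg}$. So by~\eqref{eq:Uniform}, we can get from $(\sigma,a)$ to $(\sigma,a')$ by applying at most $M$ elements of~$B$. By the Cauchy--Schwarz inequality, each term of~\eqref{eq:Pairs} is at most $M$ times a sum of at most $M$ terms of~\eqref{eq:Squares}. These terms are all based within distance $M$ of~$\sigma$, so each term of~\eqref{eq:Squares} is used a bounded number of times. Together with the symmetric argument, this yields a constant $C>0$, independent of~$x$, such that
\[
1-P_A^2\;\leq\;C(1-P_A)(1-P_B)\qquad\text{and}\qquad1-P_B^2\;\leq\;C(1-P_A)(1-P_B).
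\]

Let $(s,t)$ lie in the joint spectrum of $P_A$ and~$P_B$, and put $z=2-s-t$. If $s$ or $t$ is negative, then $z>1$. Otherwise
\[
z\;\leq\;2-s^2-t^2\;\leq\;2C(1-s)(1-t)\;\leq\;Cz^2/2,
\]
so either $z=0$ or $z\geq2/C$. Thus the spectrum of $P$ lies in $[-1,1-\delta]\cup\{1\}$, where $\delta=\min(1/2,1/C)$.

If $1$ lies in the spectrum, then it is isolated, so it is an eigenvalue. An eigenfunction must be constant, which forces $\Sigma_x$ to be finite. So if $\Sigma_x$ is infinite, then
\[
|\langle Pf,f\rangle|\;\leq\;\bigl\langle P|f|,|f|\bigr\rangle\;\leq\;(1-\delta)\|f\|^2
\]
for all~$f$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $W$ be the set of $x\in X$ for which $\Gamma_x$ has finite index in~$\Gamma$. If $x\in W$, then $\Gamma_x$ is finitely generated, so it acts trivially on a single neighborhood of~$x$. Thus $W$ is open, and it is clearly $\Gamma$-invariant.

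Suppose that $W\neq X$. By Lemma~\ref{lem:Stationary}, there is a stationary measure $\nu$ supported on $X-W$. Choose $x$ with law~$\nu$, and run the random walk with transition operator $P$ on $\Sigma_x$ for $m$ steps, starting from the coset~$\Gamma_x$. By Proposition~\ref{prop:Gap}, each endpoint has probability at most $(1-\delta)^m$. So the entropy of the endpoint, given~$x$, is at least~$\delta m$.

On the other hand, $P^m$ is a convex combination of the $m+1$ operators $P_A^kP_B^{m-k}$. After $k$ steps in the $A$ direction, the point $xu_k$ again has law~$\nu$. The same entropy is therefore at most
\[
\log(m+1)+\max_{0\leq k\leq m}\bigl(H_A(k)+H_B(m-k)\bigr),
\]
which is $o(m)$ by Proposition~\ref{prop:Entropy}. This is a contradiction, so $W=X$.

By compactness, $X$ is covered by finitely many open sets, each of which is fixed pointwise by a subgroup of finite index in~$\Gamma$. The intersection of these subgroups has finite index and lies in the kernel of $\Gamma\to nV$.
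\end{proof}

\end{document}
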